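\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Poles in the spectral action of Bianchi IX instantons]
{Poles of the modular forms in the spectral action of Bianchi IX
gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Fathizadeh and Marcolli showed that the Seeley-de Witt coefficients
$\tilde a_{2n}$ of a Bianchi IX gravitational instanton with rational
parameters, summed over an orbit of the modular group, are meromorphic modular
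forms of weight $2$, and they examined two orbits. We treat all orbits and all
$n$. The orbits are labelled by a level $N\geq 3$, and for each $N$ and $n$ we
give an explicit factor that turns the sum into a holomorphic modular form with
rational coefficients. For $N=3$ and $N=4$ we evaluate every term in closed
form. For $N\geq5$ we prove that the terms are linearly independent, except
that $\tilde a_2$, and for $N=6$ also $\tilde a_4$, is proportional to
$\tilde a_0$. Level $6$ is the orbit whose terms were previously asserted to
lie, after multiplication by $\Delta$, in the space of modular forms of weight
$14$. That assertion fails for every $n\geq3$, because of a pole of order
exactly $3n-2$ at $e^{2\pi i/3}$; it holds at level $4$. The main step is a
computation, for all $n$, of the first two Laurent coefficients of
$\tilde a_{2n}$ at a curvature singularity.
\end{abstract}

\maketitle

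\tableofcontents

\section{Introduction}

This paper describes, for all rational parameters and in every order, the
modular functions that occur in the spectral action \cite{CC} of the Bianchi IX
gravitational instantons with non-zero cosmological constant. We locate their
poles, relate them to classical modular forms of explicit weight, and find all
linear relations between the terms of different orders.

\smallskip

These instantons are the $SU(2)$-invariant self-dual Einstein metrics of Tod
and Hitchin \cite{Tod,Hit}. Babich and Korotkin \cite{BK} wrote them in terms
of theta functions of $\tau=i\mu$, where $\mu$ is the cosmic time, with
characteristics $p,q$ and a scale $\Lambda$. Building on their rationality
theorem \cite{FFM1}, Fan, Fathizadeh and Marcolli \cite{FFM} discovered that
for rational $p,q$ each Seeley-de Witt coefficient $\tilde a_{2n}[p,q]$ is a
component of a vector-valued modular function of weight $2$. Its sum over the
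orbit of $(p,q)$ is therefore a meromorphic modular form for $SL_2(\Z)$. They
considered the orbits of $(0,\frac13)$ and $(\frac16,\frac56)$, and stated that
in each case the sums for all $n$ span a one-dimensional space
\cite[Theorems 8.2 and 8.3]{FFM}. Their sequel \cite{FFM3} concerns periods and
motives, and we know of no later treatment of the other orbits.

\smallskip

An orbit is determined by its \emph{level}, the order $N\geq3$ of
$(p-\frac12,q-\frac12)$ in $(\Q/\Z)^2$. The two orbits just mentioned have
levels $6$ and $3$. Put
\begin{equation}\label{ANdef}
A_{n,N}(\tau)=\frac{\pi^3\Lambda^2}{(\pi^2\Lambda)^{n}}
\sum_{(p,q)\text{ of level }N}\tilde a_{2n}[p,q](\tau).
\end{equation}
Let $Q=e^{2\pi i\tau}$, let $E_k=1+O(Q)$ be the Eisenstein series, and put
$\Delta=(E_4^3-E_6^2)/1728$, $J=E_4^3/\Delta$ and $\rho=e^{2\pi i/3}$. We prove
that
\[
A_{n,N}=R_{n,N}(J)\,\frac{E_{14}}{\Delta},\qquad R_{n,N}\in\Q(X),
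\]
with an explicit denominator and an explicit bound for the degree
(Theorem \ref{AllThm}). At the two lowest levels,
\[
A_{n,3}=-2^{15}3^2\,\fs_n\frac{\Delta E_6}{E_4^4},\qquad
A_{n,4}=-\frac{\fc_n}{2}\,\frac{E_{14}}{\Delta},
\]
where $\fs_n$ and $\fc_n$ are given in terms of Bernoulli numbers
(Theorem \ref{LowThm}). These are the only levels at which the span of the
terms is finite-dimensional. Indeed, for $N\geq5$ every linear relation among
the $A_{n,N}$ follows from
\[
A_{1,N}=-A_{0,N},\qquad A_{2,6}=\tfrac1{15}A_{0,6}
\]
(Theorem \ref{IndepThm}).

\smallskip

Thus \cite[Theorem 8.3]{FFM} is confirmed and its constants are determined,
while \cite[Theorem 8.2]{FFM} has to be corrected. The latter is true for the
three terms $n=0,1,2$ that were computed there, but $A_{n,6}$ has a pole of
order $3n-2$ at $\rho$ for every $n\geq3$ (Theorem \ref{SixThm}). The
discrepancy comes from the second assertion of \cite[Corollary 7.2]{FFM},
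according to which all the $\tilde a_{2n}[p,q]$ have the same zeros and poles.
In fact the curvature blows up at the zeros of the volume term, and there
$\tilde a_{2n}[p,q]$ has a pole of order $3n-1$ for each $n\geq 2$. The
transformation laws of \cite{FFM} are not affected.

\smallskip

Section \ref{HeatSec} collects the facts about local heat invariants that we
use. In Section \ref{InstSec} we write the instantons in terms of Hecke's
Eisenstein series of weight $1$. The zeros of these series were studied by
Dahmen \cite{Dah} and by Chen, Kuo, Lin and Wang \cite{CKLW}, who related them
to the singular points of Hitchin's solutions of Painlev\'e VI. We also rely on
the theorem of Lin and Wang \cite{LW} on the critical points of the Green
function of a torus. Nothing in these two sections is claimed as new.

\smallskip

Section \ref{ModelSec} contains the main computation. Near a curvature
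singularity an instanton is approximated by the Gibbons-Hawking metric
\cite{GH} with a linear potential. Using Mehler's formula we find all the Dirac
heat coefficients of that metric and of its first-order deformation. The
deformation is needed because the leading poles can cancel in the sum over an
orbit, as they do at level $6$. Section \ref{PoleSec} deduces the poles of each
$\tilde a_{2n}[p,q]$ and studies its behaviour at infinity.

\smallskip

The main theorems are proved in Section \ref{FormsSec}. When $4$ divides $N$,
we exclude further cancellation by means of a Tate curve. The special role of
the levels $3$ and $4$ agrees with Hitchin's description of the round sphere
and of the Fubini-Study metric as members of this family \cite{Hit2}. After the
conclusions, two appendices evaluate the constants $\fs_n,\fc_n$ and prove an
elementary inequality.

\section{Dirac operator and local heat invariants}\label{HeatSec}

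Let $g$ be a Riemannian metric on an open subset of $\R^4$, with Dirac operator
$D$ and scalar Laplacian $\nabla^2\leq0$. The local heat invariants $b_n$ and
$u_n$ are defined by the expansions
\[
\tr e^{-hD^2}(x,x)\sim\frac{4}{(4\pi h)^2}\sum_{n\geq0}b_n(x)h^n,\qquad
e^{h\nabla^2}(x,x)\sim\frac{1}{(4\pi h)^2}\sum_{n\geq0}u_n(x)h^n ,
\]
on any closed spin manifold containing a neighbourhood of $x$. They are
universal rational linear combinations of complete contractions, of weight
$2n$, of the covariant derivatives of the curvature \cite{Gil}. In particular
$b_n(cg)=c^{-n}b_n(g)$. We have $b_0=1$, $b_1=-R/12$, and
\begin{equation}\label{b2}
b_2=\frac{3R^2-7|\mathrm{Rm}|^2}{1440}\ \text{ if $g$ is Einstein},\qquad
u_2=\frac{|\mathrm{Rm}|^2}{180}\ \text{ if $g$ is Ricci-flat}.
\end{equation}
The same contractions define $b_n$ for a non-degenerate symmetric tensor with
complex coefficients. This is how the coefficients are continued to complex
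time.

\subsection{Diagonal Bianchi metrics}

Throughout, $(j,k,l)$ used as subscripts is a cyclic permutation of $(1,2,3)$.
Consider
\begin{equation}\label{diag}
g=f_0(t)\,dt^2+\sum_{j=1}^3f_j(t)\,\theta_j^2,\qquad
d\theta_j=\nu_j\,\theta_k\wedge\theta_l,\qquad
\kappa_j=\nu_jf_j\sqrt{\frac{f_0}{f_1f_2f_3}},
\end{equation}
where the $\nu_j$ are constants.

\begin{lemma}\label{PolyLem}
The function $f_0^nb_n$ is a universal polynomial, with rational coefficients,
in the $\kappa_j$ and the $\partial_t^d\log f_a$, where $d\geq1$ and
$0\leq a\leq3$. It is homogeneous of weight $2n$ if $\kappa_j$ has weight $1$
and $\partial_t^d\log f_a$ has weight $d$. It is invariant under
$\kappa\mapsto-\kappa$ and under permutations of the indices $1,2,3$. The same
holds for $u_n$.
\end{lemma}

\begin{proof}
The structure functions of the coframe $\sqrt{f_0}\,dt$,
$\sqrt{f_j}\,\theta_j$ are $f_0^{-1/2}\kappa_j$ and
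$\frac12f_0^{-1/2}\partial_t\log f_j$. The connection coefficients are linear
in these, and the only frame vector that acts on them is
$f_0^{-1/2}\partial_t$. This gives the first two assertions. The symmetries
come from changing the signs of the $\theta_j$ and permuting them.
\end{proof}

\subsection{Hyperk\"ahler metrics}

On a hyperk\"ahler $4$-manifold the spinor modes are built from scalar modes,
as in the work of Hawking and Pope \cite{HP}. We need the following pointwise
form of this idea.

\begin{lemma}\label{HKLem}
If $g$ is hyperk\"ahler, then $4(n-2)(b_n-u_n)=-\nabla^2u_{n-1}$ for $n\geq1$.
\end{lemma}

\begin{proof}
Let $K(x,x')$ be the scalar heat kernel and let $K^\pm$ be the heat kernels of
$D^2$ on the half-spin bundles. Their expansions near the diagonal are local
and can be differentiated termwise. One half-spin bundle, say $S^+$, has a
local parallel frame, in which $K^+\sim K\cdot\mathrm{Id}$. The identity
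$-\partial_he^{-hD^2}=De^{-hD^2}D$ and the Clifford relations give, on the
diagonal,
\[
-\partial_h\tr K^-\sim2\,\nabla_x\cdot\nabla_{x'}K
=\nabla^2\big(K(x,x)\big)-2\,\partial_hK .
\]
Hence $\partial_h(\tr K^++\tr K^--4K)\sim-\nabla^2\big(K(x,x)\big)$. Now compare
the coefficients of $h^{n-3}$.
\end{proof}

\subsection{Two symmetric spaces}

Let $\fs_n$ and $\fc_n$ be the constant values of $b_n$ for the round metric on
$S^4$ and for the Fubini-Study metric on $\C P^2$, both scaled so that
$\mathrm{Ric}=3g$. We write $B_n$ and $B_n(x)$ for the Bernoulli numbers and
polynomials.

\begin{lemma}\label{SymLem}
We have $\fs_0=1$, $\fs_1=-1$, and
\[
\fs_n=\frac1{(n-2)!}\Big(\frac{|B_{2n-2}|}{n-1}+\frac{|B_{2n}|}{n}\Big)>0
\qquad(n\geq2),
\]
\[
\sum_{n\geq0}\fc_nh^n=\frac{h^2}4+e^{h/8}\Big[1-\frac{9h}8+
\sum_{n\geq2}\frac{(-h/2)^n}{(n-2)!}
\Big(\frac{9B_{2n-2}(\frac12)}{4(n-1)}-\frac{B_{2n}(\frac12)}{n}\Big)\Big].
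\]
In particular $\fc_1=-1$, $\fs_2=\frac{11}{60}$ and $\fc_2=\frac1{15}$.
\end{lemma}

\begin{proof}
The calculation is in Appendix \ref{SymApp}.
\end{proof}

\section{Bianchi IX gravitational instantons and Eisenstein series}
\label{InstSec}

\subsection{The two-parametric family}

Let
\[
\vartheta[p,q](u)=\sum_{m\in\Z}e^{\pi i(m+p)^2\tau+2\pi i(m+p)(u+q)},
\]
and let $\vartheta_1=-\vartheta[\frac12,\frac12]$,
$\vartheta_2=\vartheta[\frac12,0]$, $\vartheta_3=\vartheta[0,0]$,
$\vartheta_4=\vartheta[0,\frac12]$. An omitted argument is $u=0$. With
$d\sigma_j=\sigma_k\wedge\sigma_l$ on $SU(2)$, the self-dual Einstein metrics
of \cite{BK} are
\[
\tilde g=F\Big(w_1w_2w_3\,d\mu^2+\sum_j\frac{w_kw_l}{w_j}\sigma_j^2\Big),\qquad
F=\frac2{\pi\Lambda}\Big(\frac{\vartheta[p,q]}{\partial_q\vartheta[p,q]}\Big)^2,
\]
\[
w_1=-\frac i2\vartheta_3\vartheta_4
\frac{\partial_q\vartheta[p,q+\frac12]}{e^{\pi ip}\vartheta[p,q]},\qquad
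w_2=\frac i2\vartheta_2\vartheta_4
\frac{\partial_q\vartheta[p+\frac12,q+\frac12]}{e^{\pi ip}\vartheta[p,q]},
\]
\[
w_3=-\frac12\vartheta_2\vartheta_3
\frac{\partial_q\vartheta[p+\frac12,q]}{\vartheta[p,q]} .
\]
The Einstein equation extends from the Riemannian members of the family to all
of them by analytic continuation. The coefficients of \cite{FFM}, before
integration in $\mu$, are
$\tilde a_{2n}[p,q]=4F^2w_1w_2w_3\,b_n(\tilde g)$.

Put $v=(r,s)=(q-\frac12,p-\frac12)$ and $u=r+s\tau$. We take
$v\in(\R/\Z)^2$ with $2v\neq0$; if $2v=0$ the metric is not defined. Let $\wp$
be the Weierstrass function of $\Z+\Z\tau$. Let $e_1,e_2,e_3$ be its values at
the half periods with coordinates $\omega_1=(\frac12,0)$,
$\omega_2=(\frac12,\frac12)$, $\omega_3=(0,\frac12)$, and define $\eta$ by
$\partial_u^2\log\vartheta_1(u)=-\wp(u)-\eta$. We set
\[
Z=Z_v=\frac{\vartheta_1'(u)}{\vartheta_1(u)}+2\pi is,\qquad
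\phi_j=\frac{\vartheta_1'(0)\,\vartheta_{j+1}(u)}{\vartheta_{j+1}(0)\,\vartheta_1(u)},
\qquad \Phi=\Phi_v=\phi_1\phi_2\phi_3 .
\]
Then $\phi_j^2=\wp(u)-e_j$, $\partial_u\phi_j=-\phi_k\phi_l$ and
$\Phi=-\frac12\wp'(u)$. None of these functions vanishes for $\tau\in\HH$. For
rational $v$, the function $Z_v$ is Hecke's Eisenstein series of weight $1$.
Finally, let
\begin{equation}\label{Wdef}
W_j=Z\phi_j-\phi_k\phi_l=\phi_jZ_{v+\omega_j},\qquad \Pi=W_1W_2W_3 .
\end{equation}
We use the time $t=\mu/2\pi$, so that $Q=e^{-4\pi^2t}$, and denote $d/dt$ by a
dot.

\begin{lemma}\label{MetricLem}
We have $\tilde g=(\pi^2\Lambda)^{-1}g_v$, where
\begin{equation}\label{gv}
g_v=\frac{\Pi}{Z^2}\Big(dt^2+\sum_j\frac{\sigma_j^2}{W_j^2}\Big).
\end{equation}
Moreover, with $\alpha_j=-e_j-\eta$,
\begin{equation}\label{ODE}
\dot Z=\Phi-(\wp(u)+\eta)Z,\qquad
\dot W_j=-W_kW_l+(\alpha_k+\alpha_l)W_j .
\end{equation}
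\end{lemma}

\begin{proof}
The identities
$\vartheta[a+s,b+r](0)=e^{\pi is^2\tau+2\pi is(b+r)}\vartheta[a,b](u)$ and
$\vartheta_1'=\pi\vartheta_2\vartheta_3\vartheta_4$ give
$\partial_q\log\vartheta[p,q]=Z$ and $2\pi(w_1,w_2,w_3)=(-W_1,-W_2,W_3)$. This
proves \eqref{gv}. The heat equation
$\dot\vartheta=\frac12\partial_q^2\vartheta$ gives
$\dot Z=\frac12\partial_r^2Z+Z\partial_rZ$, which is the first equation in
\eqref{ODE}. It also gives $\alpha_j=2\partial_t\log\vartheta_{j+1}$, so the
second equation is Tod's system, which the $w_j$ solve by
\cite[Theorem 1]{BK}.
\end{proof}

In the notation \eqref{diag}, the metric $g_v$ has $f_0=\Pi/Z^2$,
$f_j=f_0/W_j^2$ and $\kappa_j=\Pi/W_j^2$. We write $b_n[v]=b_n(g_v)$ and
\begin{equation}\label{Adef}
A_n[v]=\frac{\pi^3\Lambda^2}{(\pi^2\Lambda)^n}\,\tilde a_{2n}[p,q]
=\frac{2}{\pi^2}\,\frac{\Pi}{Z^4}\,b_n[v].
\end{equation}
As functions of a lattice, a point and a half period, $Z$, $\phi_j^2$ and
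$\Phi$ are homogeneous of degrees $-1$, $-2$ and $-3$. Let
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$
and define $v'=(r',s')$ by $(c\tau+d)(r+s\gamma\tau)=r'+s'\tau$. Then $\gamma$
pulls $g_v$ back to $g_{v'}$, up to a permutation of the $\sigma_j^2$. We
recover the transformation law of \cite{FFM}:
\begin{equation}\label{modular}
b_n[v](\gamma\tau)=b_n[v'](\tau),\qquad
A_n[v](\gamma\tau)=(c\tau+d)^2A_n[v'](\tau).
\end{equation}
In particular $A_n[-v]=A_n[v]$. The finite orbits are the sets $V_N$ of points
of exact order $N$, and \eqref{ANdef} reads $A_{n,N}=\sum_{v\in V_N}A_n[v]$.

\subsection{Zeros of the Eisenstein series of weight one}

For $0\leq s<1$ and $\xi=e^{2\pi iu}=e^{2\pi ir}Q^s$, the product formula for
$\vartheta_1$ gives
\begin{align}
\frac{Z}{2\pi i}&=s-\frac12-\sum_{m\geq0}\frac{Q^m\xi}{1-Q^m\xi}
+\sum_{m\geq1}\frac{Q^m\xi^{-1}}{1-Q^m\xi^{-1}},\label{Zexp}\\
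\frac{\wp(u)}{(2\pi i)^2}&=\frac1{12}+\sum_{m\in\Z}\frac{Q^m\xi}{(1-Q^m\xi)^2}
-2\sum_{m\geq1}\frac{Q^m}{(1-Q^m)^2}.\label{Pexp}
\end{align}

The equation $Z_v(\tau)=0$ says that $u$ is a critical point of the Green
function of $\C/(\Z+\Z\tau)$. That function has at most five critical points,
three of which are the half periods. We use this in the following form; see
\cite{BE} for a second proof.

\begin{theorem}[Lin and Wang \cite{LW}]\label{LWThm}
For each $\tau\in\HH$ there is at most one pair $\pm v\in(\R/\Z)^2$ such that
$2v\neq0$ and $Z_v(\tau)=0$.
\end{theorem}

We say that $\tau_0\in\HH$ has \emph{type} $M\geq3$ if $Z_{v_0}(\tau_0)=0$ for
some $v_0\in V_M$. A point has at most one type. The count in the next lemma is
known, see \cite{Dah,CKLW} and \cite[Lemma 8.3]{FFM}. Here $\varphi$ is Euler's
function, and $\varphi(M/2)=0$ for odd $M$.

\begin{lemma}\label{ZeroLem}
The zeros of $Z_v$ are simple. The points of type $3$ are those equivalent to
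$\rho$, and there $\wp$ vanishes at the point with coordinates $v_0$. For
$M\geq4$, the values of $J$ at the points of type $M$ are the roots of a monic
square-free polynomial $H_M\in\Q[X]$, prime to $X(X-1728)$, with
\[
\deg H_M=\frac{|V_M|}{24}-\frac{\varphi(M/2)}2 .
\]
This degree is zero only for $M=4$ and $M=6$.
\end{lemma}

\begin{proof}
At a zero, $\dot Z=\Phi\neq0$. The product $\prod_{v\in V_M}(Z_v/2\pi i)$ is a
modular form of weight $|V_M|$. By Theorem \ref{LWThm} its zeros in $\HH$ are
exactly double. By \eqref{Zexp} its Fourier coefficients are Galois invariant,
hence rational. The factors with $s=\frac12$ have order $\frac12$ at infinity
and the others have order $0$, so the product has order $\varphi(M/2)$.

For $M=3$ the weight is $8$, so the product is a multiple of $E_4^2$. An
automorphism of the torus must preserve the pair $\pm v_0$. At $\rho$ this
forces $\wp$ to vanish at $v_0$, and at $i$ it would force $2v_0=0$. For
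$M\geq4$ the product is therefore a constant times a power of $\Delta$ times
$H_M(J)^2$, and the valence formula gives the degree. It is positive for odd
$M$. For even $M$ we have $|V_M|\geq\frac32M\varphi(M)$, so it is positive if
$M>8$. For $M=4,6,8$ it equals $0,0,1$.
\end{proof}

\section{Heat coefficients of a Heisenberg model}\label{ModelSec}

Let $\theta_1=dx_1+x_2\,dx_3$, $\theta_2=dx_2$ and $\theta_3=dx_3$. For
$\ep_1+\ep_2+\ep_3=0$ consider, on $y>0$, the metric
\begin{equation}\label{model}
g^\ep=ye^{\ep_1y}\big(dy^2+y^{-2}\theta_1^2+e^{-2\ep_2y}\theta_2^2
+e^{-2\ep_3y}\theta_3^2\big).
\end{equation}
Its volume density is $ye^{3\ep_1y}$, and on functions of $y$ its Laplacian is
\begin{equation}\label{lap}
\nabla^2=y^{-1}e^{-3\ep_1y}\,\partial_y\,e^{2\ep_1y}\,\partial_y .
\end{equation}
For $l\geq1$ and $m\geq0$ define positive rational numbers $c_{l,m}$ and
$\gamma_{l,m}$ by
\[
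\psi(w)=\sum_{m\geq0}\frac{w^m}{2m+3},\qquad
\frac{\psi(w)^l}{l!}=\sum_{m\geq0}c_{l,m}w^m,\qquad
\gamma_{l,m}=\frac{(\frac12)_m\,(3l+m-2)!}{4^l}\,c_{l,m},
\]
where $(\frac12)_m=\Gamma(m+\frac12)/\Gamma(\frac12)$. For $n\geq2$ put
\begin{equation}\label{beta}
\beta_n=-\sum_{l+m=n}\frac{m+2}{3l+m-2}\,\gamma_{l,m},\qquad
\beta_n^*=\beta_n+\sum_{l+m=n}\frac{m-2}{2m-1}\,\gamma_{l,m}.
\end{equation}
The values $\gamma_{2,0}=\frac1{12}$, $\gamma_{1,1}=\frac1{20}$,
$\gamma_{3,0}=\frac{35}{72}$, $\gamma_{2,1}=\frac14$,
$\gamma_{1,2}=\frac9{56}$ give
\[
\beta_2=-\frac7{60},\qquad\beta_2^*=0,\qquad
\beta_3=-\frac{317}{630},\qquad\beta_3^*=\frac{23}{105}.
\]

\begin{lemma}\label{SignLem}
We have $\beta_n<0$ for all $n\geq2$, and $\beta_n^*>0$ for all $n\geq3$.
\end{lemma}

\begin{proof}
The first inequality is clear. The second is proved in
Appendix \ref{SignApp}.
\end{proof}

The rest of this section proves the following formula.

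\begin{theorem}\label{ModelThm}
For $n\geq2$, as $y\to0$,
\[
(n-2)!\;b_n(g^\ep)\;ye^{3\ep_1y}
=y^{1-3n}\big(\beta_n+\beta_n^*\,\ep_1y+O(y^2)\big).
\]
\end{theorem}

\subsection{Reduction to a scalar resolvent}

By Lemma \ref{PolyLem}, $y^{3n}b_n$ and $y^{3n}u_n$ are entire functions of
$\ep_2y$ and $\ep_3y$, symmetric in these two variables. It is therefore enough
to work to first order in $\ep$, and to that order they depend only on
$\epsilon=\ep_1$. All identities below are taken modulo $\epsilon^2$.

The metric
\[
z^{-1}\theta_1^2+z\big(\theta_2^2+e^{6\epsilon z}(dz^2+\theta_3^2)\big)
\]
is of Gibbons-Hawking form: the metric in parentheses is flat, and in it
$*dz=\pm d\theta_1$. It is thus hyperk\"ahler \cite{GH}. The substitution
$z=ye^{-\epsilon y}$ turns it, to first order, into $g^\ep$ with
$\ep=(\epsilon,\epsilon,-2\epsilon)$. Consequently Lemma \ref{HKLem} and the
relation $b_2=-\frac78u_2$ from \eqref{b2} hold to first order for the whole
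family.

It remains to compute $u_n$, and for this we choose
$\ep_2=\ep_3=-\epsilon/2$. Let $\lambda>0$ and
\[
P=ye^{2\epsilon y}\circ(\lambda-\nabla^2)\circ e^{-\epsilon y}.
\]
Replacing $\partial_{x_1}$ by $ik$ turns $P$ into an operator in three
variables,
\begin{equation}\label{Pk}
P_k=-\partial_y^2+(1-\epsilon y)\mathcal H+(k^2+\epsilon\lambda)y^2+\lambda y,
\qquad \mathcal H=-\partial_{x_2}^2-(\partial_{x_3}-ikx_2)^2 .
\end{equation}
Let $K=K_0+\epsilon K_1$ be the small-time expansion of the kernel of
$e^{-TP_k}$ on the diagonal.

We will integrate formal series of the form
\begin{equation}\label{class}
T^{-3/2}e^{-T(k^2y^2+\lambda y)}\sum c_{a,b,d}(y)\,k^{2a}\lambda^bT^d,
\qquad a,b,d\in\Z,\quad b\geq0 .
\end{equation}
The \emph{degree} of a term is $d-a-b$. We require the degrees to be bounded
below, with finitely many terms of each degree. For such a series $f$, define
$\langle f\rangle$ by discarding the terms of degree less than $2$ and applying
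\[
8\pi\int_0^\infty dT\int_{\R+i}dk
\]
to each remaining term. For every $a\in\Z$ we have
$\int_{\R+i}k^{2a}e^{-ck^2}dk=\Gamma(a+\frac12)c^{-a-1/2}$, and for $a\geq0$ the
contour may be moved to $\R$. A term of degree $n\geq2$ thus leads to the
convergent integral of $\lambda^bT^{n+b-2}e^{-T\lambda y}$, and contributes a
multiple of $\lambda^{1-n}$. It follows that
\begin{equation}\label{parts}
\langle\partial_k(kf)\rangle=0,\qquad\langle\partial_Tf\rangle=0 .
\end{equation}

\begin{lemma}\label{ResLem}
The series $K$ has the form \eqref{class}, and
\[
\sum_{n\geq2}(n-2)!\,u_n\,\lambda^{1-n}=e^{-2\epsilon y}\langle K\rangle .
\]
\end{lemma}

\begin{proof}
We use the symbol calculus in which $\lambda$ has order $2$
\cite[Chapter 1]{Gil}. For $n\geq2$, take the component of order $-2-2n$ in the
symbol of the parametrix of $\lambda-\nabla^2$, and integrate it over the four
momenta with the factor $(2\pi)^{-4}$. By Seeley's formula the result is
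\[
(4\pi)^{-2}(n-2)!\,u_n\,\lambda^{1-n}\,ye^{3\epsilon y}.
\]
This parametrix is $e^{-\epsilon y}P^{-1}ye^{2\epsilon y}$. In the composition
formula, the terms in which $ye^{2\epsilon y}$ is differentiated are momentum
derivatives of symbols of order at most $-5$, and they integrate to zero. So
the integral is $ye^{\epsilon y}$ times the corresponding one for $P^{-1}$.

By uniqueness of the parametrix, the component of order $-2-2n$ of $P^{-1}$ is
the integral over $T>0$ of the component of order $-2n$ in the formal symbol of
$e^{-TP}$, where $T$ has order $-2$. The latter component is $e^{-Tp_2}$ times
a polynomial in $T$, $\lambda$ and the momenta; here $p_2$ is the principal
symbol of $P$, including its term in $\lambda$. The coefficients of $P$ do not
depend on $x_1$, so for fixed $k$ and $\lambda$ these components add up to the
formal symbol of $e^{-TP_k}$. Integration over the three momenta other than $k$
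therefore yields $K$, and the component of order $-2n$ yields its part of
degree $n$. The remaining integrations, multiplied by $(4\pi)^2$, are
$\langle\,\cdot\,\rangle$.
\end{proof}

\subsection{Calculation using Mehler's formula}

The Landau operator $\mathcal H$ has levels $E=(2m+1)|k|$, $m\geq0$, each of
density $|k|/2\pi$. Its heat kernel on the diagonal is $L=k/(4\pi\sinh kT)$.
Put $S=k^{-1}\tanh kT$. By Mehler's formula, the heat kernel of
$-\partial_y^2+k^2y^2+\lambda y$ on the diagonal is
\[
M=\Big(\frac{k}{2\pi\sinh2kT}\Big)^{1/2}
\exp\Big(-S(k^2y^2+\lambda y)+\frac{\lambda^2(T-S)}{4k^2}\Big).
\]
Since $T-S=k^2S^3\psi(k^2S^2)$ and $\partial_TS=1-k^2S^2$, we obtain
\begin{equation}\label{K0}
K_0=LM=\frac{\partial_TS}{(4\pi S)^{3/2}}
\exp\Big(-S(k^2y^2+\lambda y)+\frac{\lambda^2S^3}4\psi(k^2S^2)\Big).
\end{equation}

\begin{lemma}\label{IdLem}
With $\mathcal D=\lambda y-\frac14\partial_y^2$, we have
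\[
K_1=\Big(y+\frac{\lambda}{2k^2}\Big)K_0+\partial_k\Big(\frac\lambda{2k}K_0\Big),
\qquad
\mathcal DK_0=-\Big(k^2y^2+\frac3{2S}\Big)K_0-\partial_TK_0 .
\]
\end{lemma}

\begin{proof}
On the level $E$, the perturbation in \eqref{Pk} adds $\epsilon\lambda$ to the
coefficient of $y^2$ and $-\epsilon E$ to that of $y$. Duhamel's formula,
summed over the levels, gives
\[
K_1=\frac\lambda{2k}\,L\,\partial_kM+\partial_TL\;\partial_\lambda M .
\]
The first identity now follows from
\[
\partial_TL=-\frac LS,\qquad\partial_k\frac Lk=-\frac{TL}{k^2S},\qquad
\partial_\lambda M=\Big(-Sy+\frac{\lambda(T-S)}{2k^2}\Big)M .
\]
For the second, put $U=k^2y^2+\lambda y$ and compare
\begin{align*}
\frac{\partial_y^2K_0}{4K_0}&=k^2S^2U+\frac{\lambda^2S^2}4-\frac{k^2S}2,\\
\frac{\partial_TK_0}{K_0}&=k^2S^2U+\frac{\lambda^2S^2}4-\frac{k^2S}2
-U-\frac3{2S}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ModelThm}]
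For a series $f(T)$ of the form \eqref{class},
\[
f(S)\,\partial_TS-f(T)=\partial_T\sum_{d\geq1}\frac{(S-T)^d}{d!}f^{(d-1)}(T).
\]
By \eqref{parts} we may therefore use $S$ instead of $T$ as the variable of
integration. Up to the factor $\partial_TS$, the right side of \eqref{K0} is
\[
(4\pi S)^{-3/2}e^{-S(k^2y^2+\lambda y)}
\Big(1+\sum_{l\geq1,\,m\geq0}4^{-l}c_{l,m}\,\lambda^{2l}k^{2m}S^{3l+2m}\Big).
\]
The term $(l,m)$ has degree $n=l+m$, and the two integrations give
\[
G:=\langle K_0\rangle=\sum_{n\geq2}\ \sum_{l+m=n}\gamma_{l,m}\,\lambda^{1-n}y^{-3n}.
\]
Inserting a factor $k^{2a}S^d$ multiplies the term $(l,m)$, as long as its
degree remains at least $2$, by
\begin{equation}\label{mult}
\frac{\Gamma(m+a+\frac12)}{\Gamma(m+\frac12)}\,
\frac{(3l+m-2+d-a)!}{(3l+m-2)!}\;y^{-2a}(\lambda y)^{a-d}.
\end{equation}
By Lemma \ref{IdLem}, $\langle K\rangle=G+\epsilon(yG+H)$, where
$H=\langle\frac\lambda{2k^2}K_0\rangle$.

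For $n=2$, Lemma \ref{ResLem} and \eqref{mult} give
\[
u_2\,ye^{3\epsilon y}=y^{-5}\sum_{l+m=2}\gamma_{l,m}
\Big(1+\epsilon y\Big(2+\frac{3l+m-1}{2m-1}\Big)\Big)=\frac2{15}\,y^{-5}.
\]
As $b_2=-\frac78u_2$, this is the assertion for $n=2$.

For $n\geq3$ we combine Lemmas \ref{HKLem} and \ref{ResLem} with \eqref{lap}.
Ignoring terms independent of $\lambda$, we find
\begin{align*}
ye^{3\epsilon y}\sum_{n\geq3}(n-2)!\,b_n\lambda^{2-n}
&=\Big(\lambda ye^{\epsilon y}-\tfrac14\partial_y^2
+\tfrac\epsilon2\partial_y\Big)\langle K\rangle\\
&=\mathcal DG+\epsilon\big(\lambda y^2G+y\,\mathcal DG+\mathcal DH\big).
\end{align*}
With the same convention, Lemma \ref{IdLem} and \eqref{parts} give
\[
\mathcal DG=-\Big\langle\Big(k^2y^2+\frac3{2S}\Big)K_0\Big\rangle,\qquad
\mathcal DH=-\lambda\Big\langle\Big(\frac{y^2}2+\frac3{4k^2S}\Big)K_0\Big\rangle .
\]
By \eqref{mult}, these arise from $G$ on multiplying the term $(l,m)$ by
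\[
-\lambda y\,\frac{m+2}{3l+m-2}\qquad\text{and}\qquad
-\lambda y^2\Big(\frac12+\frac3{2(2m-1)}\Big),
\]
respectively. Since $1-\frac12-\frac3{2(2m-1)}=\frac{m-2}{2m-1}$, we arrive at
\eqref{beta}.
\end{proof}

\section{Poles of $\tilde a_{2n}[p,q]$}\label{PoleSec}

\subsection{Poles in the upper half-plane}

By Lemma \ref{PolyLem} and \eqref{Wdef}, the functions $b_n[v]$ and $A_n[v]$
are meromorphic on $\HH$, and holomorphic away from the zeros of $Z_v$ and of
the three $Z_{v+\omega_j}$. No two of these four series vanish together,
because $Z_{v+\omega_j}-Z_v=-\Phi/\phi_j^2\neq0$ for every $v$. We begin with
the zeros of $Z_v$, which correspond to conformal infinity.

\begin{lemma}\label{InfLem}
Suppose that $Z_v(\tau_0)=0$, and let $t_0$ be the corresponding time. Then
$b_n[v]$ is holomorphic at $\tau_0$ with value $\fs_n$, and
\[
A_n[v]\sim-\frac{2\,\fs_n}{\pi^2\Phi(\tau_0)^2}\,(t-t_0)^{-4}.
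\]
\end{lemma}

\begin{proof}
At $\tau_0$ we have $W_j\neq0$, $\Pi=-\Phi^2$ and $\dot Z=\Phi$. So
$f_0\sim-(t-t_0)^{-2}$, while the $\kappa_j$ and the
$\partial_t\log f_a+2/(t-t_0)$ are holomorphic. By Lemma \ref{PolyLem}, $b_n$
tends to its value for $-t^{-2}(dt^2+dx_1^2+dx_2^2+dx_3^2)$, which has constant
curvature $1$. Now use \eqref{Adef}.
\end{proof}

For the other zeros we fix the following notation. If $Z_{v_0}(\tau_0)=0$ and
$u_0$ is the point with coordinates $v_0$, we put
\begin{equation}\label{yd}
y_j=\wp(u_0)-e_j,\qquad d_j=y_j(y_j-y_k)(y_j-y_l),\qquad
\zeta=(t-t_0)-\eta\,(t-t_0)^2,
\end{equation}
with $\wp$, $e_j$ and $\eta$ evaluated at $\tau_0$. The $y_j$ are distinct and
non-zero. Note that the local coordinate $\zeta$ does not depend on $j$.

\begin{theorem}\label{PoleThm}
For $n\geq2$ and $j=1,2,3$, we have near $\tau_0$
\[
A_n[v_0+\omega_j]\,dt=\frac{2\,y_j^2\,(-d_j)^{1-n}}{\pi^2(n-2)!\,y_1y_2y_3}
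\big(\beta_n+\beta_n^*e_j\zeta+O(\zeta^2)\big)\,\zeta^{1-3n}\,d\zeta .
\]
In particular, the pole has order exactly $3n-1$.
\end{theorem}

\begin{proof}
By symmetry we take $j=1$ and $v=v_0+\omega_1$. At $\tau_0$ we have $W_1=0$,
that is, $\Phi/Z=\phi_1^2$. Since $\alpha_1+\alpha_2+\alpha_3=-3\eta$, the
equations \eqref{ODE} give at this point
\[
\frac{\dot Z}Z=\alpha_1,\quad\frac{\dot W_2}{W_2}=\alpha_1+\alpha_3,\quad
\frac{\dot W_3}{W_3}=\alpha_1+\alpha_2,\quad\dot W_1=-W_2W_3,\quad
\ddot W_1=-6\eta\,\dot W_1 .
\]
We substitute these in \eqref{gv} and pass to the coordinate $\zeta$. Up to a
factor $1+O(\zeta^2)$ in each coefficient, the result is
\[
g_v=\zeta e^{e_1\zeta}\big(C_0\,d\zeta^2+C_1\zeta^{-2}\sigma_1^2
+C_2e^{-2e_2\zeta}\sigma_2^2+C_3e^{-2e_3\zeta}\sigma_3^2\big),
\]
where $(C_0,C_1,C_2,C_3)$ is the value at $\tau_0$ of
$-Z^{-2}(W_2^2W_3^2,\,1,\,W_3^2,\,W_2^2)$.

Compare this with \eqref{model} for $\ep_j=e_j$ and $y=\zeta$. As
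$C_0C_1=C_2C_3$, the two values of $\kappa_1$ agree up to sign and $O(\zeta)$.
Moreover $\kappa_2$ and $\kappa_3$ are $O(\zeta)$ for $g_v$ and zero for the
model. Thus each variable of weight $d$ in Lemma \ref{PolyLem} is
$O(\zeta^{-d})$, and its two values differ by $O(\zeta^{2-d})$. Hence
\[
b_n[v]=C_0^{-n}\,b_n(g^\ep)+O(\zeta^{2-3n}),\qquad
\frac\Pi{Z^4}\,dt=\frac{C_0}{Z(\tau_0)^2}\,\zeta e^{3e_1\zeta}
\big(1+O(\zeta^2)\big)d\zeta .
\]
It remains to identify the constants. At $\tau_0$ we have
\[
Z=-\frac{\Phi_{v_0}}{y_1},\qquad\Phi_{v_0}^2=y_1y_2y_3,\qquad
-W_2W_3=\dot W_1=\phi_1\dot Z_{v_0}=\phi_1\Phi_{v_0}.
\]
The half-period formula for $\wp$ gives $\phi_1^2=(e_1-e_2)(e_1-e_3)/y_1$. So
$C_0=-\phi_1^2y_1^2=-d_1$ and $Z^{-2}=y_1^2/(y_1y_2y_3)$. We conclude by
Theorem \ref{ModelThm} and Lemma \ref{SignLem}.
\end{proof}

For $n=2$ the pole can also be read off from the formula for $\tilde a_4$ in
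\cite[Appendix B]{FFM}. When $w_1'=-w_2w_3$, its three terms with denominator
$w_1^5$ add up to $w_2^3w_3^3/w_1^5$ times
$-\frac1{15}-\frac1{18}-\frac{31}{90}=4\beta_2$.

\subsection{Behaviour at infinity}

From now on $v$ is rational. By \eqref{Zexp} and \eqref{Pexp}, all our
functions are convergent Laurent series in a root of $Q$, and the
$\partial_t^d\log f_a$ have finite limits as $Q\to0$. Replacing $v$ by $-v$, we
may suppose that $0\leq s\leq\frac12$. We write $f\asymp g$ if $f/g$ has a
finite non-zero limit.

\begin{lemma}\label{CuspLem}
As $Q\to0$ the following hold.
\begin{enumerate}
\item[(a)] If $0<s<\frac12$, then $A_n[v]=O(|Q|^{(1-n)s})$.
\item[(b)] If $s=0$, or $s=1/m$ with an integer $m\geq3$, then $b_n[v]$ is
bounded and $A_n[v]\to0$.
\item[(c)] If $s=\frac12$, then $b_n[v]\to\fc_n$ and
$QA_n[v]\to-\fc_n/(4\sin^22\pi r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the signs of two of the $\phi_j$ does not alter $g_v$, and we do so
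when convenient.

(a) Here $Z\to\pi i(2s-1)$, $\phi_1^2\to-\pi^2$ and
$\phi_2\sim\phi_3\asymp Q^{s/2}$. Since $0<|2s-1|<1$, we get
$W_1^2\to\pi^4(1-2s)^2$ and $W_2\sim W_3\asymp Q^{s/2}$. So the $\kappa_j$ are
bounded, and $f_0\asymp A_0[v]\asymp Q^s$. Now apply Lemma \ref{PolyLem}.

(b) We show that the metric closes up smoothly. If $s=1/m$, put $z=Q^{s/2}$ and
$\nu=m-2$. If $s=0$, put $z=Q^{1/2}$ and $\nu=1$. In the latter case $Z$ and
$\phi_1$ both equal $\pi\cot\pi r+O(z^2)$, while $\phi_2$ and $\phi_3$ tend to
$\pi/\sin\pi r$ and $\phi_2-\phi_3\asymp z$. Then $W_1\to-\pi^2$, and the
identities $W_2\pm W_3=(Z\mp\phi_1)(\phi_2\pm\phi_3)$ show that
$W_2\sim-W_3\asymp z$.

In both cases, writing $z=e^{-ct}$, we have $W_1^2\to c^2\nu^2/4$ and
$W_2^2\sim W_3^2\asymp z^2$. The functions $Z$, $\Pi$, $W_1^2$ and
$W_2^2+W_3^2$ are symmetric in $e_2,e_3$, so they are power series in $z^2$.
The difference $W_2^2-W_3^2=(Z^2-\phi_1^2)(e_3-e_2)$ is $z^{\nu+2}$ times such
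a series. Therefore
\[
g_v=U_0\Big(dz^2+\frac{4z^2}{\nu^2}\sigma_1^2\Big)+z^4U_1\sigma_1^2
+U_2(\sigma_2^2+\sigma_3^2)+z^\nu U_3(\sigma_2^2-\sigma_3^2),
\]
where the $U_a$ are convergent power series in $z^2$ and $U_0(0)U_2(0)\neq0$.
In Euler angles, $\sigma_1=\pm d\chi+\alpha$ and
$\sigma_2+i\sigma_3=e^{i\chi}\theta$, with $\alpha$ and $\theta$ local
$1$-forms on $S^2$. Take $z>0$ and put $X+iY=ze^{2i\chi/\nu}$. Then
\[
dz^2+\frac{4z^2}{\nu^2}d\chi^2=dX^2+dY^2,\qquad
z^2d\chi=\frac\nu2(X\,dY-Y\,dX),
\]
\[
z^\nu(\sigma_2^2-\sigma_3^2)=\Re\big((X+iY)^\nu\theta^2\big).
\]
So in these local coordinates $g_v$ extends to a smooth non-degenerate complex
tensor across $X=Y=0$. Hence $b_n[v]$ is bounded, while $A_0[v]\asymp z^2$.

(c) Here $Z\sim4\pi Q^{1/2}\sin2\pi r$, $\Phi\sim-2\pi^2Z$,
$\phi_1^2\to-\pi^2$ and $\phi_2\asymp\phi_3\asymp Q^{1/4}$. Hence
$W_1\sim-\phi_1Z$, $W_2\sim-\phi_1\phi_3$ and $W_3\sim-\phi_1\phi_2$. It follows
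that
\[
f_0\to-2\pi^4,\qquad(\kappa_j)\to2\pi^2(1,0,0),\qquad
(\partial_t\log f_a)\to2\pi^2(0,2,1,1),
\]
and that the higher derivatives of $\log f_a$ tend to $0$. By
Lemma \ref{PolyLem}, $b_n[v]$ tends to $(-2)^n$ times the value of $b_n$ for
$dx^2+e^{2x}\theta_1^2+e^x(\theta_2^2+\theta_3^2)$, with $\theta_j$ as in
Section \ref{ModelSec}. This is the complex hyperbolic metric of holomorphic
sectional curvature $-1$. The Fubini-Study metric with $\mathrm{Ric}=3g$ has
holomorphic sectional curvature $2$, so the limit is $\fc_n$. Finally,
$A_0[v]=2f_0/(\pi Z)^2\sim-1/(4Q\sin^22\pi r)$.
\end{proof}

\begin{corollary}\label{A1Cor}
For $v\in V_N$ we have $A_1[v]=-A_0[v]$.
\end{corollary}

\begin{proof}
Since $g_v$ is Einstein, $b_1[v]$ is constant, and by \eqref{modular} it
depends only on $N$. For odd $N$ it equals $\fs_1$, by Lemmas \ref{ZeroLem} and
\ref{InfLem}. For even $N$ it equals $\fc_1$, by Lemma \ref{CuspLem}(c).
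\end{proof}

\section{Modular forms arising from all rational orbits}\label{FormsSec}

\subsection{Cancellation in the sum over an orbit}

Let $\tau_0$ have type $M$, with $v_0$, $y_j$ and $d_j$ as in \eqref{yd}. Put
$I=\{j:v_0+\omega_j\in V_N\}$. Considering the $2$-primary part of $v_0$, we
see that
\begin{equation}\label{Isize}
|I|=\begin{cases}
1&\text{if $N$ is odd and $M=2N$},\\
2&\text{if $N\equiv2\bmod4$ and $M=N$},\\
3&\text{if $N\equiv2\bmod4$ and $M=N/2$, or if $4\mid N$ and $M=N$},
\end{cases}
\end{equation}
and that $I$ is empty otherwise. By Theorem \ref{LWThm}, the only terms of
$A_{n,N}$ that can be singular at $\tau_0$ are those with
$v=\pm(v_0+\omega_j)$, $j\in I$, together with $v=\pm v_0$ if $M=N$. These
points are distinct, because $M\neq4$. The terms $\pm v_0$ have poles of order
$4$. By Theorem \ref{PoleThm}, for $n\geq2$ the others contribute to
$A_{n,N}\,dt$ a non-zero multiple of
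\begin{equation}\label{polar}
\Big(\beta_n\sum_{j\in I}T_j+\beta_n^*\,\zeta\sum_{j\in I}e_jT_j+O(\zeta^2)\Big)
\zeta^{1-3n}d\zeta,\qquad T_j=y_j^2d_j^{1-n}.
\end{equation}

\begin{lemma}\label{CancelLem}
Suppose that $I$ is not empty.
\begin{enumerate}
\item[(a)] For $n=2$, the pole of \eqref{polar} has order $5$ if $|I|\leq2$,
and order at most $3$ if $|I|=3$.
\item[(b)] For $n\geq3$, the pole of $A_{n,N}$ at $\tau_0$ has order $3n-1$ or
$3n-2$, unless $|I|=3$ and
\begin{equation}\label{exception}
y_1d_1^{2-n}=y_2d_2^{2-n}=y_3d_3^{2-n}.
\end{equation}
\item[(c)] For a given $\tau_0$, \eqref{exception} holds for at most one $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $T_j=y_j/((y_j-y_k)(y_j-y_l))$. These three numbers are non-zero and
have sum zero, and $\beta_2^*=0$.

(b) As $3n-2>4$, the terms $\pm v_0$ play no role. By Lemma \ref{SignLem}, a
pole of smaller order requires $\sum_IT_j=\sum_Ie_jT_j=0$. The $e_j$ are
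distinct, so this is impossible if $|I|\leq2$. If $|I|=3$, it means that $T_j$
is proportional to $1/((e_j-e_k)(e_j-e_l))=y_j/d_j$, which is
\eqref{exception}.

(c) If \eqref{exception} holds for two values of $n$, then $|d_j|$ and $|y_j|$
are independent of $j$. The triangle $e_1e_2e_3$ is then equilateral, so
$\tau_0$ is equivalent to $\rho$. There $y_j=-e_j$ by Lemma \ref{ZeroLem}, and
$d_j=3y_1y_2y_3$ for all $j$. Since the $y_j$ are distinct, \eqref{exception}
fails.
\end{proof}

When $4$ divides $N$, the possible exception can be avoided by a good choice of
$\tau_0$.

\begin{lemma}\label{TateLem}
If $4\mid N$ and $N\geq8$, there is a point of type $N$ at which
\eqref{exception} fails for every $n\geq3$.
\end{lemma}

\begin{proof}
Let $P$ be a point of order $N$ on an elliptic curve
$\mathcal E:Y^2=4X^3-g_2X-g_3$ over a field of characteristic zero. Let
$\Sigma(\mathcal E,P)$ be the sum, over $1\leq m\leq N-2$, of the slopes of the
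lines through $P$ and $mP$, with the tangent taken for $m=1$. Over $\C$, the
addition formula for the Weierstrass zeta function shows that the $m$-th slope
is $2(Z_{(m+1)v}-Z_{mv}-Z_v)$. Hence
\begin{equation}\label{slope}
\Sigma(\mathcal E,P)=-2NZ_v .
\end{equation}

Take $v=(0,1/N)$, so that $Q=\xi^N$, and divide each quantity by $2\pi i$
raised to its weight. By \eqref{Zexp} and \eqref{Pexp}, $Z_v$ and the
$\wp(u)-e_j$ become series
\[
\hat Z\in\frac1N-\frac12-\xi+\xi^2\Z[[\xi]],\qquad
\hat y_1\in\frac14+\xi\Z[[\xi]],\qquad\hat y_2,\hat y_3\in\xi\Z[[\xi]].
\]
Let $\ell$ be a prime factor of $N/2-1$. It is odd and does not divide $N$, so
the constant term of $\hat Z$ is a non-zero element of $\ell\Z_\ell$. By
Hensel's lemma, $\hat Z$ has a zero $\xi_0\in\ell\Z_\ell$, and $\xi_0\neq0$.

Tate's theorem \cite[Theorem V.3.1]{Sil} says that, for $0<|Q|_\ell<1$, the
series for $\wp$ and $\wp'$ identify $\Q_\ell^*/Q^{\Z}$ with the group of
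$\Q_\ell$-points of the elliptic curve given by the series for $g_2$ and $g_3$.
Evaluation at $\xi_0$ thus gives a curve $\mathcal E$ over $\Q_\ell$ with a
point $P$ of exact order $N$. Since \eqref{slope} is an identity of series,
$\Sigma(\mathcal E,P)=0$. The values $y_j=\hat y_j(\xi_0)$ and the
corresponding $d_j$ satisfy
\[
|y_1|_\ell=|d_1|_\ell=1,\qquad0<|d_2|_\ell<|y_2|_\ell<1 .
\]
So $|y_2d_2^{2-n}|_\ell>1=|y_1d_1^{2-n}|_\ell$ for all $n\geq3$.

Now embed in $\C$ the finitely generated field over which $\mathcal E$, $P$ and
the points of order $2$ are defined, and uniformize. By \eqref{slope} we obtain
a point of type $N$. Its $y_j$ are the images of the numbers above, up to order
and a common factor, so \eqref{exception} fails there as well.
\end{proof}

\subsection{Relation to classical modular forms at every level}

For $N\geq4$ put $D_{0,N}=D_{1,N}=H_N^4$, and for $n\geq2$ put
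\[
D_{n,N}=\begin{cases}
H_N^4\,H_{2N}^{3n-1}&\text{if $N$ is odd},\\
(H_{N/2}H_N)^{3n-1}&\text{if $N\equiv2\bmod4$ and $N\neq6$},\\
H_N^{3n-1}&\text{if $4\mid N$},\\
X^n&\text{if $N=6$}.
\end{cases}
\]
The degrees of these polynomials are given by Lemma \ref{ZeroLem}.

\begin{theorem}\label{AllThm}
For all $N\geq3$ and $n\geq0$ we have $A_{n,N}=R_{n,N}(J)E_{14}/\Delta$ with
$R_{n,N}\in\Q(X)$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] Let $N\geq4$ and $d=\deg D_{n,N}+\max(1,\lfloor n/2\rfloor-1)$. Then
$D_{n,N}R_{n,N}$ is a polynomial of degree less than $d$. Equivalently,
\[
\Delta^d\,D_{n,N}(J)\,A_{n,N}
\]
is a holomorphic modular form of weight $12d+2$ with rational Fourier
coefficients.
\item[(b)] If $N\geq5$ is odd, then $D_{n,N}$ is the exact denominator of
$R_{n,N}$.
\item[(c)] If $N\geq8$ is even, then each root of $D_{2,N}$ is a pole of
$R_{n,N}$ of order $3n-1$ or $3n-2$, for all $n\geq3$ with at most one
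exception.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{modular}, $A_{n,N}\Delta/E_{14}$ is a modular function, hence a
rational function of $J$. By Lemma \ref{PolyLem}, \eqref{Zexp} and
\eqref{Pexp}, the Fourier coefficients of $A_n[(r,s)]$ lie in
$\Q(e^{2\pi i/N})$. The powers of $\pi$ cancel because
$\partial_t=(2\pi i)^2Q\partial_Q$. The automorphism
$e^{2\pi i/N}\mapsto e^{2\pi ia/N}$ replaces $(r,s)$ by $(ar,s)$ and so
permutes $V_N$. Thus $A_{n,N}$ has rational coefficients and
$R_{n,N}\in\Q(X)$.

The form $E_{14}=E_4^2E_6$ vanishes only at $\rho$ and $i$, to orders $2$ and
$1$, while $J$ and $J-1728$ vanish there to orders $3$ and $2$. So $R_{n,N}$ is
regular at $J(\tau_0)$ whenever $A_{n,N}$ is regular at $\tau_0$. A pole of
$R_{n,N}$ of order $m$ at $0$ corresponds to a pole of order $3m-2$ at $\rho$.
Away from $0$ and $1728$ the orders are the same.

The assertions about the finite poles now follow from \eqref{Isize},
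Lemma \ref{InfLem}, Theorem \ref{PoleThm}, Corollary \ref{A1Cor} and
Lemma \ref{CancelLem}. For (b), note that at each pole only one pair $\pm v$
contributes, and that $\fs_n\neq0$. At infinity, Lemma \ref{CuspLem} shows that
each $A_n[v]$ has a pole of order at most $1$ or less than $(n-1)/2$. The order
of $A_{n,N}$ is an integer, so it is at most
$\max(1,\lfloor n/2\rfloor-1)$. As $E_{14}/\Delta\sim Q^{-1}$, this gives the
bound on the degree.
\end{proof}

\subsection{The levels $3$, $4$ and $6$}

These are the orbits of $(p,q)=(\frac16,\frac56)$, $(0,\frac14)$ and
$(0,\frac13)$. All their points fall under parts (b) and (c) of
Lemma \ref{CuspLem}. We will use the following consequences of
$Q\partial_QE_4=(E_2E_4-E_6)/3$ and $4e_1e_2e_3=\frac8{27}\pi^6E_6$ at
$\tau_0=\rho$:
\begin{equation}\label{atrho}
E_4\sim\frac{4\pi^2}3E_6\,\zeta,\qquad\Delta=-\frac{E_6^2}{1728},\qquad
J\sim-2^{12}\pi^6E_6\,\zeta^3,\qquad y_1y_2y_3=-\frac{2\pi^6}{27}E_6 .
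\end{equation}

\begin{theorem}\label{LowThm}
For every $n\geq0$,
\[
A_{n,3}=-2^{15}3^2\,\fs_n\frac{\Delta E_6}{E_4^4},\qquad
A_{n,4}=-\frac{\fc_n}2\,\frac{E_{14}}\Delta .
\]
\end{theorem}

\begin{proof}
Let $N$ be $3$ or $4$. There are no points of type $6$ or $4$, so the $W_j$
have no zeros. By Lemmas \ref{InfLem} and \ref{CuspLem}, the $b_n[v]$,
$v\in V_N$, are holomorphic on $\HH$ and bounded at infinity. Their elementary
symmetric functions are holomorphic modular forms of weight $0$, so each
$b_n[v]$ is constant. By \eqref{modular} and the same two lemmas, the constant
is $\fs_n$ for $N=3$ and $\fc_n$ for $N=4$. It remains to treat $n=0$.

The function $R_{0,4}$ is constant by Theorem \ref{AllThm}. The two points
$(\pm\frac14,\frac12)$ each contribute $-\frac14$ to the coefficient of
$Q^{-1}$, so the constant is $-\frac12$.

The form $A_{0,3}$ vanishes at infinity, and its only pole is of order $4$ at
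$\rho$. So $R_{0,3}$ is a multiple of $X^{-2}$, and $A_{0,3}$ is a multiple of
$\Delta E_6/E_4^4$. By Lemma \ref{InfLem} and \eqref{atrho}, near $\rho$ these
two forms are asymptotic to $54$ and to $-3\cdot2^{-14}$ times
$(\pi^8E_6\zeta^4)^{-1}$. The ratio is $-2^{15}3^2$.
\end{proof}

\begin{theorem}\label{SixThm}
For every $n\geq0$ there is a polynomial $P_n\in\Q[X]$ such that
\[
A_{n,6}=P_n(1/J)\,\frac{E_{14}}\Delta,\qquad P_n(0)=-\frac43\,\fc_n .
\]
For $n\leq2$ it is constant. For $n\geq3$ it has degree exactly $n$, with
leading coefficient
\[
-16\,(-2^{11}3^2)^{n-1}\frac{\beta_n^*}{(n-2)!}\neq0,
\]
so that $A_{n,6}$ has a pole of order $3n-2$ at $\rho$.
\end{theorem}

\begin{proof}
The four points of $V_6$ with $s=\frac12$ have $\sin^22\pi r=\frac34$. By
Lemma \ref{CuspLem}, $R_{n,6}(\infty)=-\frac43\fc_n$. By Theorem \ref{AllThm},
$R_{n,6}$ has no pole other than $0$, and none at all for $n\leq1$.

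At $\rho$ we have $|I|=3$, $e_j=-y_j$, $y_j^3=y_1y_2y_3$ and
$d_j=3y_1y_2y_3$. Hence $\sum y_j^2=0$ and $\sum e_jy_j^2=-3y_1y_2y_3$. For
$n\geq3$, the six singular terms in Theorem \ref{PoleThm} add up to
\[
A_{n,6}\sim-\frac{12\,\beta_n^*}{\pi^2(n-2)!}\,
\frac{(-3y_1y_2y_3\,\zeta^3)^{1-n}}{\zeta}.
\]
By \eqref{atrho}, $-3y_1y_2y_3\,\zeta^3\sim-J/(2^{11}3^2)$ and
$\zeta^{-1}\sim\frac{4\pi^2}3E_{14}/(\Delta J)$. This gives the degree and the
leading coefficient.

For $n=2$ the pole has order at most $3$ by Lemma \ref{CancelLem}(a). So
$\deg P_2\leq1$, and the pole is at most simple. We show that its residue
vanishes. For an Einstein metric, $|\mathrm{Rm}|^2$ times the volume form is a
constant multiple of the Euler form. The latter is the differential of the
Chern-Simons form of the invariant orthonormal frame, whose coefficients have
Puiseux expansions in $\zeta$. Hence $|\mathrm{Rm}|^2A_0[v]\,dt$ has no
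residue. Since $A_0[v]$ is holomorphic for $v\in V_6$, \eqref{b2} shows that
$A_2[v]\,dt$ has no residue either.
\end{proof}

For $n\leq2$, the constants $-2^{15}3^2=-294912$ and $-\frac43$ and the ratios
$\frac{11}{60}$ and $\frac1{15}$ agree with the closed forms found by direct
expansion in \cite[Section 8.2]{FFM}.

\subsection{Linear relations between the terms}

\begin{theorem}\label{IndepThm}
Let $N\geq5$. If $N\neq6$, the functions $A_{n,N}$ with $n\neq1$ are linearly
independent over $\C$. If $N=6$, those with $n\neq1,2$ are linearly
independent. The remaining terms are $A_{1,N}=-A_{0,N}$ and
$A_{2,6}=\frac1{15}A_{0,6}$.
\end{theorem}

\begin{proof}
The two relations follow from Corollary \ref{A1Cor} and Theorem \ref{SixThm}.
The form $A_{0,N}$ is non-zero, since it has a pole of order $4$ at the points
of type $N$ if $N\neq6$, and a pole at infinity if $N=6$.

We choose a point $\tau_0$ as follows. For odd $N$ take any point of type $2N$.
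For $N\equiv2\bmod4$, $N\geq10$, take any point of type $N$. Such points exist
by Lemma \ref{ZeroLem}. For $N=6$ take $\rho$, and for $4\mid N$ take the point
given by Lemma \ref{TateLem}. By Lemma \ref{CancelLem}(b) and
Theorem \ref{SixThm}, for every $n\geq3$ the pole of $A_{n,N}$ at $\tau_0$ has
order $3n-1$ or $3n-2$. These orders are distinct and at least $7$, whereas for
$n\leq2$ the order is at most $5$. A linear relation can therefore involve only
$n\leq2$.

It remains to show that $A_{2,N}/A_{0,N}$ is not constant when $N\neq6$. If
$4\nmid N$, then $|I|\leq2$ at $\tau_0$. By Lemma \ref{CancelLem}(a), $A_{2,N}$
has a pole of order $5$ there, and the ratio has a pole. If $4\mid N$, then
Lemmas \ref{CancelLem}(a) and \ref{InfLem} show that the ratio tends to
$\fs_2=\frac{11}{60}$ at $\tau_0$. By Lemma \ref{CuspLem}, it tends to
$\fc_2=\frac1{15}$ at infinity.
\end{proof}

\section{Conclusions}

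The modular functions of \cite{FFM} have two kinds of poles in the upper
half-plane. Conformal infinity produces poles of order $4$ in every term.
Curvature singularities produce poles whose order grows with $n$, at points
where the volume term is regular. Poles of the second kind are absent exactly
at the levels $3$ and $4$, and there the whole expansion is a multiple of a
single modular function. At every other level they survive the sum over the
orbit and make the terms with $n\geq3$ linearly independent. At level $6$ they
first appear in $\tilde a_6$, because $\beta_n^*$ vanishes for $n=2$ and for no
larger $n$.

\smallskip

Two finer questions are not settled here. For even $N\geq8$ we have not decided
in general which of the orders $3n-1$ and $3n-2$ occurs. For
$N\notin\{3,4,6\}$ we have only an upper bound for the order of the pole at
infinity.

\appendix

\section{Proof of Lemma \ref{SymLem}}\label{SymApp}

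We use the Euler-Maclaurin expansion, for integers $d\geq1$,
\begin{equation}\label{EM}
\sum_{k\geq0}(k+a)^{2d-1}e^{-h(k+a)^2}\sim\frac{(d-1)!}{2h^d}
-\sum_{m\geq0}\frac{(-h)^m}{m!}\,\frac{B_{2d+2m}(a)}{2d+2m}.
\end{equation}
On a homogeneous space, $\sum b_nh^n$ is the expansion of the heat trace
divided by its leading term.

The case of $S^4$ is well known, compare \cite{CC2}. The Dirac eigenvalues are
$\pm k$, $k\geq2$, each with multiplicity $\frac23(k^3-k)$. By \eqref{EM},
\[
\sum\fs_nh^n=1-h+\sum_{n\geq2}\frac{(-h)^n}{(n-2)!}
\Big(\frac{B_{2n-2}}{n-1}-\frac{B_{2n}}n\Big),
\]
and $B_{2n}$ has sign $(-1)^{n+1}$.

Since $\C P^2$ is not spin, we use the Dirac operator on
$\Lambda^{0,*}\otimes\mathcal O(m)$, $m\geq0$, whose spectrum is also known,
compare \cite{GS}. In our scaling, and with $k\geq0$, the eigenvalues and
multiplicities of $D^2$ on $\Lambda^{0,0}\otimes\mathcal O(m)$ and on
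$\Lambda^{0,2}\otimes\mathcal O(m)$ are respectively
\begin{align*}
&2k(k+m+2),&&\tfrac12(k+1)(k+m+1)(2k+m+2),\\
&2(k+2)(k+m+3),&&\tfrac12(k+1)(k+m+4)(2k+m+5).
\end{align*}
The eigenspaces are the harmonic polynomials on $\C^3$ of bidegrees $(k+m,k)$
and $(k+m+3,k)$. The full heat trace is twice the sum over these two series,
minus the index $\frac12(m+1)(m+2)$.

By \eqref{EM}, each coefficient of its expansion is a polynomial in $m$. The
local heat invariants are polynomials in the twisting curvature, which is
proportional to $m+\frac32$. So the invariants of the untwisted Dirac operator
are obtained by setting $m=-\frac32$ in the expansion. Both series then have
eigenvalues $2(x^2-\frac1{16})$ with weights $x(x^2-\frac9{16})$, where
$x=k+\frac14$ and $x=k+\frac74$ respectively. The missing value $x=\frac34$ has
weight zero. With $y=2x$, we must therefore expand
\[
\frac18+\frac14\,e^{h/8}\sum_{y\in\frac12+\Z_{\geq0}}
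\Big(y^3-\frac94y\Big)e^{-hy^2/2}.
\]
Applying \eqref{EM} and dividing by the leading term $1/(2h^2)$ gives the
stated series. \qed

\section{Proof of Lemma \ref{SignLem}}\label{SignApp}

Since $\beta_3^*=\frac{23}{105}$, we may suppose that $n\geq4$. For
$0\leq m\leq n-1$ put
\[
\varpi_m=\frac{(\frac12)_m}{m!},\qquad x_m=\frac{\gamma_{n-m,m}}{\varpi_m},
\qquad
S_m=\sum_{a=0}^m\varpi_a\Big(\frac{a-2}{2a-1}-\frac{a+2}{3n-2a-2}\Big).
\]
Summation by parts in \eqref{beta} gives
\[
\beta_n^*=x_{n-1}S_{n-1}+\sum_{m=0}^{n-2}(x_m-x_{m+1})S_m .
\]
It suffices to show that $x_m>x_{m+1}$ and $S_m>0$ for $m\leq n-2$, and that
$S_{n-1}\geq0$.

The coefficient of $w^d$ in $\psi'$ is $(d+1)/(2d+5)$. The coefficient of $w^d$
in $\psi^2$ is at least $(d+1)/(d+3)^2$, because
$(2a+3)(2b+3)\leq(a+b+3)^2$. As $(d+3)^2\leq(2d+5)(\frac95+\frac d2)$, we have
$\psi'\leq\frac95\psi^2+w\psi\psi'$ coefficientwise. For $l=n-m\geq2$, multiply
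by $\psi^{l-2}/(l-2)!$ and take the coefficient of $w^m$. This gives
\[
(m+1)\,c_{l-1,m+1}\leq(l-1)\big(\tfrac95l+m\big)\,c_{l,m},
\]
and hence
\[
\frac{x_{m+1}}{x_m}=\frac{4(m+1)\,c_{l-1,m+1}}{(3l+m-2)(3l+m-3)\,c_{l,m}}
\leq\frac{4(l-1)(\frac95l+m)}{(3l+m-2)(3l+m-3)} .
\]
In the last fraction, the denominator exceeds the numerator by
\[
(l-1)\big(\tfrac95l-6\big)+m(2l-1)+m^2 .
\]
This is positive for $l\geq4$, for $l=3$ and $m\geq1$, and for $l=2$ and
$m\geq2$. So $x_m>x_{m+1}$.

Induction on $m$ gives
\[
\sum_{a=0}^m\varpi_a\frac{a-2}{2a-1}=(m+2)\varpi_m,\qquad
\sum_{a=0}^m\varpi_a(a+2)=\frac{(2m+1)(m+6)}3\,\varpi_m .
\]
Consequently
\[
S_m\geq\varpi_m\Big(m+2-\frac{(2m+1)(m+6)}{3(3n-2m-2)}\Big).
\]
If $m\leq n-2$, then $3n-2m-2\geq m+4$, and $3(m+2)(m+4)>(2m+1)(m+6)$ shows
that $S_m>0$. If $m=n-1$, then $3n-2m-2=m+1$, and
\[
3(m+1)(m+2)-(2m+1)(m+6)=m(m-4).
\]
So $S_{n-1}\geq0$ for $n\geq5$. For $n=4$ we have directly
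$S_3=\frac95-\frac{11}{16}-\frac14-\frac{21}{64}=\frac{171}{320}$. \qed

\begin{thebibliography}{99}

\bibitem{BK} M.~V. Babich, D.~A. Korotkin, \emph{Self-dual $SU(2)$ invariant
Einstein metrics and modular dependence of theta-functions}, Lett. Math. Phys.
46 (1998). We follow the signs of arXiv:gr-qc/9810025.

\bibitem{BE} W. Bergweiler, A. Eremenko, \emph{Green's function and
anti-holomorphic dynamics on a torus}, Proc. Amer. Math. Soc. 144 (2016);
arXiv:1507.01704.

\bibitem{CC} A.~H. Chamseddine, A. Connes, \emph{The spectral action
principle}, Comm. Math. Phys. 186 (1997).

\bibitem{CC2} A.~H. Chamseddine, A. Connes, \emph{The uncanny precision of the
spectral action}, Comm. Math. Phys. 293 (2010).

\bibitem{CKLW} Z. Chen, T.-J. Kuo, C.-S. Lin, C.-L. Wang, \emph{Green function,
Painlev\'e VI equation, and Eisenstein series of weight one}, J. Differential
Geom. 108 (2018), 185--241.

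\bibitem{Dah} S.~R. Dahmen, \emph{Counting integral Lam\'e equations with
finite monodromy by means of modular forms}, Master's thesis, Utrecht
University, 2003.

\bibitem{FFM1} W. Fan, F. Fathizadeh, M. Marcolli, \emph{Spectral action for
Bianchi type-IX cosmological models}, J. High Energy Phys. 10 (2015), 085.

\bibitem{FFM} W. Fan, F. Fathizadeh, M. Marcolli, \emph{Modular forms in the
spectral action of Bianchi IX gravitational instantons}, J. High Energy Phys.
01 (2019). Statements and numbering are quoted from the November 2015 version,
arXiv:1511.05321.

\bibitem{FFM3} W. Fan, F. Fathizadeh, M. Marcolli, \emph{Motives and periods in
Bianchi IX gravity models}, Lett. Math. Phys. 108 (2018); arXiv:1709.08082.

\bibitem{GH} G.~W. Gibbons, S.~W. Hawking, \emph{Gravitational
multi-instantons}, Phys. Lett. B 78 (1978).

\bibitem{Gil} P.~B. Gilkey, \emph{Invariance theory, the heat equation, and the
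Atiyah-Singer index theorem}, Publish or Perish, 1984.

\bibitem{GS} H. Grosse, A. Strohmaier, \emph{Noncommutative geometry and the
regularization problem of 4D quantum field theory}, Lett. Math. Phys. 48
(1999).

\bibitem{HP} S.~W. Hawking, C.~N. Pope, \emph{Symmetry breaking by instantons
in supergravity}, Nuclear Phys. B 146 (1978).

\bibitem{Hit} N.~J. Hitchin, \emph{Twistor spaces, Einstein metrics and
isomonodromic deformations}, J. Differential Geom. 42 (1995).

\bibitem{Hit2} N.~J. Hitchin, \emph{A new family of Einstein metrics}, in
Manifolds and geometry (Pisa, 1993), Cambridge University Press, 1996.

\bibitem{LW} C.-S. Lin, C.-L. Wang, \emph{Elliptic functions, Green functions
and the mean field equations on tori}, Ann. of Math. 172 (2010); Theorem 1.3 of
arXiv:math/0608358.

\bibitem{Sil} J.~H. Silverman, \emph{Advanced topics in the arithmetic of
elliptic curves}, Springer, 1994.

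\bibitem{Tod} K.~P. Tod, \emph{Self-dual Einstein metrics from the Painlev\'e
VI equation}, Phys. Lett. A 190 (1994).

\end{thebibliography}

\end{document}
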